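\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\xx}{\mathfrak x}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\csm}{c^{sm}}
\newcommand{\ssm}{s^{sm}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

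\title[CSM classes of Richardson cells]{Chern-Schwartz-MacPherson classes of Richardson cells in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumar conjectured that the Chern-Schwartz-MacPherson (CSM) class of a Richardson cell is a non-negative combination of Schubert classes. For Grassmannians the coefficients $K^\lambda_{\mu\nu}$ of this expansion extend the Littlewood-Richardson coefficients, and earlier work proves their non-negativity when $\nu$ is a hook. We prove it for all cells of $\Gr_k(\C^n)$ and all partitions $\nu$ with $\nu_k\geq k-1$. This range contains every Littlewood-Richardson coefficient, and it contains almost all $\nu$ when $n$ is large compared with $k^2$. Equivalently, the CSM class of every Richardson cell of $\Gr_k(\C^n)$ becomes effective after multiplication by $c(S^*)^{k-1}$, where $S$ is the tautological bundle. The proof represents the class by a cycle of pairs of opposite triangular matrices that differ by a matrix of small rank. We do not settle the conjecture outside this range.
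\end{abstract}

\maketitle

\section{Introduction}

\subsection{Richardson cells, CSM classes, Kumar's conjecture}

A {\em Richardson cell} in a flag variety is the intersection of a Schubert cell with an opposite Schubert cell. The Schubert coefficients of the fundamental class of its closure are the structure constants of the cohomology ring. The Chern-Schwartz-MacPherson (CSM) class \cite{M} of the cell consists of this fundamental class and terms of smaller dimension. CSM classes are usually not effective. Nevertheless, Kumar conjectured that for Richardson cells of $G/B$ they are \cite[Conjecture B]{Ku}; see also \cite[Section 9]{FGX}.

This paper is about the Grassmannian $X=\Gr_k(\C^n)$. For partitions $\lambda,\mu$ in the $k\times(n-k)$ rectangle let $\Omega_\lambda$ be the Schubert cell of dimension $|\lambda|$, let $\Omega^\mu$ be the opposite Schubert cell of codimension $|\mu|$, and let $R^\mu_\lambda=\Omega_\lambda\cap\Omega^\mu$. Define integers $K^\lambda_{\mu\nu}$ by
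\begin{equation}\label{eq:K}
\csm(R^\mu_\lambda)=\sum_\nu K^\lambda_{\mu\nu}\,[\overline{\Omega}_\nu].
\end{equation}
For $|\nu|=|\lambda|-|\mu|$ they are the Littlewood-Richardson coefficients. Pushing Kumar's conjecture forward from the full flag variety gives the following statement (Remark~\ref{rem:push}).

\begin{conjecture}[Grassmannian case of Kumar's conjecture]\label{conj}
We have $K^\lambda_{\mu\nu}\geq 0$ for all $\lambda,\mu,\nu$.
\end{conjecture}

\subsection{Earlier results}

The sum $\sum_\mu K^\lambda_{\mu\nu}$ is a Schubert coefficient of $\csm(\Omega_\lambda)$. Its non-negativity was conjectured by Aluffi-Mihalcea \cite{AM} and proved by Huh \cite{Hu}; the extension to all flag varieties is in \cite{AMSS}. Sch\"urmann-Simpson-Wang \cite{SSW} determined the sign of the Euler characteristic of a general triple intersection of Schubert cells. This is another consequence of Kumar's conjecture, and it also concerns sums of the coefficients.

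Less is known about the individual coefficients. Kumar reports computer verifications for $SL_5$ and for groups of rank two. The closest result to ours is due to Fan-Guo-Xiong \cite{FGX}. Their Pieri rules give $K^\lambda_{\mu\nu}\geq0$ when $\nu$ is a hook, and they deduce a weaker, monomial form of the conjecture in type~A.

There is also an algebraic approach. Multiplication by divisors in the CSM basis comes from a representation of the Fomin-Kirillov algebra by non-negative matrices \cite{Le}. Hence the non-negativity conjecture of \cite{FK} would imply Kumar's conjecture in type~A. However, a counterexample to the former was recently announced in \cite{FKc}.

\subsection{Positivity in the stable range}

Our main result is the following.

\begin{theorem}\label{thm:main}
If $\nu_k\geq k-1$, then $K^\lambda_{\mu\nu}\geq0$ for all $\lambda$ and $\mu$. More generally, $K^\lambda_{\mu\nu}\geq0$ in each of the following cases:
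\begin{enumerate}[(a)]
\item the skew diagram $\lambda/\mu$ has $r\geq1$ non-empty rows, and $\nu_r\geq r-1$;
\item the skew diagram $\lambda/\mu$ has $r\geq1$ non-empty columns, and $\nu^T_r\geq r-1$.
\end{enumerate}
\end{theorem}

We call $\nu_k\geq k-1$ the {\em stable range}. It contains $\binom{n-k+1}{k}$ of the $\binom nk$ partitions in the rectangle, and the ratio tends to $1$ as $k^2/n\to0$.

A Littlewood-Richardson coefficient does not change if we add a column of height $k$ to both $\lambda$ and $\nu$, so all of them occur in the stable range. The other numbers $K^\lambda_{\mu\nu}$ do change: each new column contributes a factor $c(S^*)$, where $S$ is the tautological subbundle. This leads to a second form of the result.

\begin{theorem}\label{thm:factor}
For every Richardson cell $R^\mu_\lambda\subset\Gr_k(\C^n)$ the class $c(S^*)^{k-1}\cdot\csm(R^\mu_\lambda)$ is a non-negative combination of Schubert classes.
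\end{theorem}

These theorems fall short of Conjecture~\ref{conj}, which asserts that the factor $c(S^*)^{k-1}$ can be omitted. We also make no claim about Richardson cells of the full flag variety. See Remark~\ref{rem:limits} for the places where the argument needs its hypotheses.

\subsection{Triangular matrices that agree on a subspace}

Let $\bb^+$ and $\bb^-$ be the spaces of upper and lower triangular matrices. The CSM class of a Schubert cell is the class of a cone, consisting of pairs $(V,x)$ such that $x\in\bb^+$ preserves the subspace $V$. We prove this by interpolation in Section~\ref{sec:cones}. The use of stabilizers to make such classes effective goes back to work on logarithmic tangent bundles \cite{Br,Hu}, and an incidence variety is used for the CSM classes of Schubert cells in \cite{LSY}.

A Richardson cell has too few symmetries for the same argument, because $\bb^+\cap\bb^-$ contains only diagonal matrices. We get around this by restricting the class to a sub-Grassmannian $\Gr_k(H)$. There it is enough to require that $x^+\in\bb^+$ and $x^-\in\bb^-$ {\em agree on $H$}, and there are many such pairs. (The vector fields they define are of the same kind as the dressing vector fields of \cite{STS}.)

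The main work is to show that the resulting equations cut out a variety of the expected dimension when $\codim H\geq k-1$. In Section~\ref{sec:paths} we prove a dimension estimate for paths of matrices with rank one steps. In Section~\ref{sec:pairs} we apply it to pairs of triangular matrices, and in Section~\ref{sec:proof} we prove the theorems.

\subsection{Conventions}

Varieties are complex. We identify the (Borel-Moore) homology of a smooth variety with its cohomology. A class on a Grassmannian is {\em effective} if it is a non-negative combination of Schubert classes, possibly of different dimensions. The transpose of a partition $\nu$ is $\nu^T$.

\section{CSM classes of Schubert and Richardson cells}\label{sec:prelim}

\subsection{Cells}

Let $B^+,B^-,T\subset GL_n(\C)$ be the groups of upper triangular, lower triangular, and diagonal matrices. To a partition $\lambda$ we assign the set
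\[
I_\lambda=\{i_1<\ldots<i_k\},\qquad i_a=\lambda_{k+1-a}+a,
\]
and the corresponding coordinate subspace $p_\lambda\in X$. We put $\Omega_\lambda=B^+p_\lambda$ and $\Omega^\lambda=B^-p_\lambda$. Thus $V\in\Omega_\lambda$ if and only if $I_\lambda$ is the set of positions of the last non-zero coordinates of the non-zero vectors of $V$. The cell $\Omega^\lambda$ is described in the same way by the first non-zero coordinates.

Every $B^+$-orbit is transversal to every $B^-$-orbit. The Schur classes $s_\nu=s_\nu(S^*)$ form the basis dual to the classes $[\overline\Omega_\nu]$.

\subsection{CSM and SSM classes}

For a constructible subset $\Sigma$ of a smooth variety $M$ let $\ssm(\Sigma)=\csm(\Sigma)/c(TM)$ be its Segre-Schwartz-MacPherson (SSM) class. We will use the following properties. The first one is from \cite{M}; for the other two see \cite{S}.
\begin{enumerate}[(i)]
\item\label{p1} CSM classes are additive and commute with proper push-forward of constructible functions. If $M$ is compact, then $\int_M\csm(\Sigma)=\chi(\Sigma)$.
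\item\label{p2} If $\Sigma$ is a union of strata of a Whitney stratification, and the closed embedding $j:M'\to M$ of a smooth variety is transversal to the strata, then $\ssm(j^{-1}\Sigma)=j^*\ssm(\Sigma)$.
\item\label{p3} If $\Sigma$ and $\Sigma'$ are unions of strata of two transversal Whitney stratifications, then $\ssm(\Sigma\cap\Sigma')=\ssm(\Sigma)\,\ssm(\Sigma')$.
\end{enumerate}
The decompositions of $X$ into $B^+$-orbits and into $B^-$-orbits are Whitney stratifications. Hence (\ref{p3}) gives
\begin{equation}\label{eq:product}
\csm(R^\mu_\lambda)=\frac{\csm(\Omega_\lambda)\,\csm(\Omega^\mu)}{c(TX)},
\qquad
K^\lambda_{\mu\nu}=\int_X\csm(\Omega_\lambda)\,\ssm(\Omega^\mu)\,s_\nu .
\end{equation}
Counting $T$-fixed points shows that $\chi(R^\mu_\lambda)=\delta_{\lambda\mu}$. So the classes $\csm(\Omega_\lambda)$ and $\ssm(\Omega^\mu)$ form dual bases, and
\begin{equation}\label{eq:mult}
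s_\nu\cdot\csm(\Omega_\lambda)=\sum_\mu K^\lambda_{\mu\nu}\,\csm(\Omega_\mu),
\qquad
s_\nu\cdot\ssm(\Omega^\mu)=\sum_\lambda K^\lambda_{\mu\nu}\,\ssm(\Omega^\lambda).
\end{equation}

\begin{remark}\label{rem:push}
The smallest Schubert cell of the full flag variety lying over $\Omega_\lambda$ maps isomorphically onto $\Omega_\lambda$. The preimage of $R^\mu_\lambda$ in this cell is a disjoint union of Richardson cells. Therefore, by (\ref{p1}), Kumar's conjecture implies Conjecture~\ref{conj}.
\end{remark}

\begin{example}
For $k=2$, $n=4$, $\lambda=(2,2)$ and $\mu=\emptyset$ the Richardson cell is isomorphic to $GL_2(\C)$, and its CSM class is
\[
[\overline\Omega_{22}]+2[\overline\Omega_{21}]+2[\overline\Omega_{11}]+2[\overline\Omega_{2}].
\]
Only the first coefficient is a Littlewood-Richardson coefficient. The first three are in the stable range.
\end{example}

\subsection{Interpolation}

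Let $T_\lambda$ and $N_\lambda$ be the tangent spaces of $\Omega_\lambda$ and $\Omega^\lambda$ at $p_\lambda$. They are $T$-representations, and $T_{p_\lambda}X=T_\lambda\oplus N_\lambda$. We write $c$ for the equivariant total Chern class, $e$ for the equivariant Euler class, and $\gamma|_\rho$ for the restriction of a class $\gamma$ to $p_\rho$.

The following characterization of the $T$-equivariant CSM class \cite{O} is due to Rim\'anyi-Varchenko. It is a version of the axioms for stable envelopes \cite{MO}; for orbits of representations see \cite{FR}.

\begin{theorem}[\cite{RV}]\label{thm:interp}
The $T$-equivariant CSM class of $\Omega_\lambda$ is the only class $\gamma\in H^*_T(X)$ such that
\begin{enumerate}[(I)]
\item\label{I1} $\gamma|_\lambda=c(T_\lambda)\,e(N_\lambda)$;
\item\label{I2} $c(T_\rho)$ divides $\gamma|_\rho$ for every $\rho$;
\item\label{I3} the polynomial $\gamma|_\rho$ has degree less than $\dim X$ for $\rho\neq\lambda$;
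\item\label{I4} $\gamma|_\rho=0$ if $p_\rho\notin\overline\Omega_\lambda$.
\end{enumerate}
\end{theorem}

\section{CSM classes of Schubert cells are classes of cones}\label{sec:cones}

Let $Y$ be a Grassmannian and $W$ a vector space. Let $\C^*$ act on $Y\times W$ by scaling $W$, and denote the weight of this action by $\hbar$. A {\em cone} is a closed $\C^*$-invariant subvariety $C\subset Y\times W$. It has an equivariant fundamental class
\[
[C]\in H^*_{\C^*}(Y\times W)=H^*(Y)[\hbar].
\]

\begin{lemma}\label{lem:cone}
For an irreducible cone $C$ the class $[C]_{\hbar=1}$ is effective.
\end{lemma}

\begin{proof}
Choose $r>\codim C$. We may calculate $[C]$ on the approximation
\[
Y\times\big(W\times(\C^r-0)\big)/\C^*=Y\times\big(\PP(W\oplus\C^r)-\PP(W)\big)
\]
of the Borel construction, where $\hbar$ is the hyperplane class. The removed set has codimension $r$. Hence $[C]$ is the class of a subvariety of $Y\times\PP(W\oplus\C^r)$, namely of the projectivization of $C\times\C^r$. By Kleiman transversality \cite{Kl} it is a non-negative combination of the classes $s_\rho\hbar^i$.
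\end{proof}

\begin{definition}
Let $Z_\lambda\subset X\times\bb^+$ and $Z^\mu\subset X\times\bb^-$ be the closures of
\[
\{(V,x)\in\Omega_\lambda\times\bb^+:xV\subset V\}
\quad\text{and}\quad
\{(V,x)\in\Omega^\mu\times\bb^-:xV\subset V\}.
\]
\end{definition}

The first of these sets is the vector bundle of stabilizer Lie algebras over the orbit $\Omega_\lambda$. Hence $Z_\lambda$ is an irreducible cone of dimension $\dim\bb^+$, that is, of codimension $\dim X$. It is invariant under the action $b(V,x)=(bV,bxb^{-1})$ of $B^+$, and all of its points satisfy $xV\subset V$. The analogous statements hold for $Z^\mu$.

\begin{proposition}\label{prop:Z}
We have $[Z_\lambda]_{\hbar=1}=\csm(\Omega_\lambda)$ and $[Z^\mu]_{\hbar=1}=\csm(\Omega^\mu)$.
\end{proposition}

\begin{proof}
By symmetry it is enough to prove the first equality. We consider the $T\times\C^*$-equivariant class of $Z_\lambda$, and check the conditions of Theorem~\ref{thm:interp} for $\gamma=[Z_\lambda]_{\hbar=1}$. Condition (\ref{I4}) is clear.

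Fix $\rho$. There is a $T$-stable unipotent subgroup $U\subset B^+$ such that the action map $U\times\Omega^\rho\to X$ is an isomorphism onto an open neighborhood of $p_\rho$. Over this neighborhood the $U$-action identifies the pair $Z_\lambda\subset X\times\bb^+$ with the product of $U$ and the pair
\[
Z'=Z_\lambda\cap(\Omega^\rho\times\bb^+)\subset\Omega^\rho\times\bb^+.
\]
Hence $[Z_\lambda]|_\rho$ is the restriction of $[Z']$ to the point $(p_\rho,0)$.

By transversality, the infinitesimal action $\bb^+\to T_VX/T_V\Omega^\rho$ is surjective for all $V\in\Omega^\rho$. Its kernel is a subbundle $M\subset\Omega^\rho\times\bb^+$ that contains $Z'$. The normal space of $M$ at $(p_\rho,0)$ is $T_\rho$, with $\C^*$ acting by weight $\hbar$. Therefore
\[
[Z_\lambda]|_\rho=[Z'\subset M]\big|_{(p_\rho,0)}\cdot\prod_\beta(\hbar+\beta),
\]
where $\beta$ runs over the weights of $T_\rho$. This proves (\ref{I2}). If $\rho=\lambda$, then $Z'$ is the fiber of $M$ over $p_\lambda$, so the first factor is $e(N_\lambda)$. This proves (\ref{I1}).

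For $(V,x)\in Z_\lambda$ the characteristic polynomial of $x|_V$ is $\prod_{i\in I_\lambda}(z-x_{ii})$, because this is a closed condition and it holds over $\Omega_\lambda$. Let $t$ be a diagonal matrix with distinct entries, and let $\rho\neq\lambda$. Then the $T$-fixed point $(p_\rho,t)$ does not lie on $Z_\lambda$, and so $[Z_\lambda]|_\rho$ vanishes at $\hbar=0$. Since $[Z_\lambda]|_\rho$ is homogeneous of degree $\dim X$, we obtain (\ref{I3}).
\end{proof}

\section{Paths of matrices with rank one steps}\label{sec:paths}

This section is linear algebra. Its result, Proposition~\ref{prop:paths}, is the source of the bound $k-1$.

\subsection{Interval systems}

An {\em interval system} $\sigma$ is a list of $k$ intervals $[a_i,b_i]$ with $1\leq a_i\leq b_i\leq n$, such that the $a_i$ are distinct and the $b_i$ are distinct. Let $\MM_\sigma$ be the set of $n\times k$ matrices whose $i$th column has its first non-zero entry in row $a_i$ and its last non-zero entry in row $b_i$. The column spans of these matrices sweep out the rank varieties of \cite{BC}.

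For $0\leq j\leq n$ define
\[
D_j=\{i:a_i\leq j\leq b_i\},\qquad
O_j=\{i:a_i\leq j<b_i\},\qquad
r_j=|\{i:a_i>j\}|.
\]
We have
\[
D_j=O_{j-1}\cup\{i:a_i=j\},\qquad
O_j=D_j-\{l:b_l=j\},\qquad
|O_j|+r_j\leq k .
\]
Put $\ell=\sum_j|D_j|=\dim\MM_\sigma$. For $D\subset\{1,\ldots,k\}$ let $\C^D\subset\C^k$ be the span of the coordinate vectors $e_i$, $i\in D$.

Fix $m\geq0$, and consider
\[
P_\sigma=\{(M,\phi)\in\MM_\sigma\times\Hom(\C^n,\C^m):\phi M=0\}.
\]
Denote the rows of $M$ by $v_j\in(\C^k)^*$ and the columns of $\phi$ by $\phi_j\in\C^m$. The partial sums
\[
A_j=\phi_1v_1+\ldots+\phi_jv_j\in\Hom(\C^k,\C^m)
\]
form a path from $A_0=0$ to $A_n=\phi M=0$. The vector $A_je_i$ is zero for $j<a_i$, and it is independent of $j$ for $j\geq b_i$. Hence $A_je_i=0$ for $i\notin O_j$, and the equation $\phi M=0$ is equivalent to
\begin{equation}\label{eq:forced}
\phi_j=-\frac{A_{j-1}e_l}{v_j(e_l)}\qquad\text{whenever }j=b_l .
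\end{equation}

It follows that $P_\sigma\cong F_1\times\ldots\times F_n$, where $F_j$ parameterizes the free choices in the $j$th step. These are the row $v_j$, which runs over an open subset of $(\C^{D_j})^*$, and, unless $j$ is one of the $b_l$, the vector $\phi_j\in\C^m$. In particular,
\begin{equation}\label{eq:dimP}
\dim P_\sigma=\ell+m(n-k).
\end{equation}

\subsection{The defect of a path}

For a point of $P_\sigma$ define
\[
\delta_j=\dim\{z\in\C^{D_j}:A_{j-1}z=0,\ v_j(z)=0\},\qquad
\delta=\delta_1+\ldots+\delta_n .
\]

\begin{proposition}\label{prop:paths}
If $m\geq k-1$, then for every $d$ the locus $\{\delta=d\}$ has codimension at least $d$ in $P_\sigma$.
\end{proposition}

The inequality does not hold step by step: after a special choice has created a kernel, later general choices may have $\delta_j>0$. We correct for this with the quantities
\[
\kappa_j=\dim\ker\big(A_j|_{\C^{O_j}}\big)=|O_j|-\rk A_j,
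\qquad
\Phi_j=\binom{\kappa_j}{2}+\kappa_jr_j .
\]
The numbers $\delta_j$, $\kappa_j$ and $\Phi_j$ depend only on the first $j$ steps.

\begin{lemma}\label{lem:step}
Let $m\geq k-1$, and fix a point of $F_1\times\ldots\times F_{j-1}$. The subset of $F_j$ on which $\kappa_j$ and $\delta_j$ take given values is either empty or has codimension at least
\[
\Delta=\delta_j+\Phi_j-\Phi_{j-1}.
\]
\end{lemma}

\begin{proof}
Abbreviate $A=A_{j-1}$, $\kappa=\kappa_{j-1}$, $r=r_{j-1}$ and $v=v_j$. Let $L\subset\C^{O_{j-1}}$ be the kernel of $A$ on this space, so that $\dim L=\kappa$. The assumption on $m$ is used only through the inequality
\begin{equation}\label{eq:image}
\codim(\im A\subset\C^m)=m-|O_{j-1}|+\kappa\geq\kappa+r-1 .
\end{equation}

\smallskip
{\em Case 1: no interval starts or ends at $j$.} Here $D_j=O_j=O_{j-1}$, $r_j=r$, and $\phi_j$ is free. There are four possibilities.
\begin{enumerate}[(a)]
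\item Suppose $v|_L\neq0$ and $\phi_j\notin\im A$. The kernel of $A+\phi_jv$ on $\C^{O_j}$ is $L\cap\ker v$. So $\delta_j=\kappa_j=\kappa-1$, and $\Delta=-r\leq0$.
\item Suppose $v|_L\neq0$ and $\phi_j\in\im A$. Evaluating on $L$ shows that $\im A_j$ contains $\phi_j$, and hence $\im A_j=\im A$. So $\kappa_j=\kappa$, $\delta_j=\kappa-1$, and $\Delta=\kappa-1$. By (\ref{eq:image}) the condition on $\phi_j$ has codimension at least $\kappa+r-1$.
\item Suppose $v|_L=0$ and $\kappa_j=\kappa$. Then $\Delta=\delta_j=\kappa$, and the condition on $v$ has codimension $\kappa$.
\item Suppose $v|_L=0$ and $\kappa_j\neq\kappa$. Since $A_j$ vanishes on $L$ and differs from $A$ by a map of rank at most one, we have $\kappa_j=\kappa+1$. Also $\delta_j=\kappa$, so $\Delta=2\kappa+r$. Write $v=\bar v\circ A$ with $\bar v\in(\im A)^*$. A vector $z\in\C^{O_j}-L$ with $A_jz=0$ satisfies $Az=-v(z)\phi_j\neq0$. This forces $\phi_j\in\im A$ and $\bar v(\phi_j)=-1$. Together with $v|_L=0$, these conditions have codimension at least $\kappa+(\kappa+r-1)+1=\Delta$.
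\end{enumerate}

\smallskip
{\em Case 2: $j=a_i$, and no interval ends at $j$.} Here $D_j=O_j=O_{j-1}\cup\{i\}$, $r_j=r-1$, and $\phi_j$ is free. The kernel of $A$ on $\C^{D_j}$ is $L\oplus\C e_i$, and $v(e_i)\neq0$. Hence $\delta_j=\kappa$ and $\im A_j=\im A+\C\phi_j$.

If $\phi_j\notin\im A$, then $\kappa_j=\kappa$ and $\Delta=0$. If $\phi_j\in\im A$, then $\kappa_j=\kappa+1$ and
\[
\Delta=\kappa+\kappa+(\kappa+1)(r-1)-\kappa r=\kappa+r-1 .
\]
The claim follows from (\ref{eq:image}).

\smallskip
{\em Case 3: $j=b_l$, and no interval starts at $j$.} Here $D_j=O_{j-1}$, $O_j=D_j-\{l\}$, and $r_j=r$. By (\ref{eq:forced}) we have $A_j=A\circ\pi$, where
\[
\pi(z)=z-\frac{v(z)}{v(e_l)}\,e_l .
\]
The map $\pi$ restricts to an isomorphism $\C^{O_j}\to\C^{D_j}\cap\ker v$. Hence $\kappa_j=\delta_j$.

If $v|_L\neq0$, then this common value is $\kappa-1$, and $\Delta=-r\leq0$. If $v|_L=0$, then it is $\kappa$, and $\Delta=\kappa$. The condition $v|_L=0$ has codimension $\kappa$, unless it cannot be satisfied.

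\smallskip
{\em Case 4: $j=a_i=b_l$, where $i=l$ is allowed.} Here $r_j=r-1$. The argument of Case~2 gives $\delta_j=\kappa$, and the argument of Case~3 gives $\kappa_j=\delta_j$. Hence $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Partition $P_\sigma$ into finitely many constructible sets according to the values of all $\kappa_j$ and $\delta_j$. Applying Lemma~\ref{lem:step} for $j=1,\ldots,n$, we find that each non-empty part has codimension at least
\[
\sum_{j=1}^n(\delta_j+\Phi_j-\Phi_{j-1})=\delta+\Phi_n-\Phi_0 .
\]
The sets $O_0$ and $O_n$ are empty, so $\Phi_0=\Phi_n=0$.
\end{proof}

\section{Pairs of triangular matrices with a common invariant subspace}\label{sec:pairs}

For a subspace $H\subset\C^n$ of codimension $m$ define
\[
\CC_H=\{(V,x^+,x^-)\in\Gr_k(H)\times\bb^+\times\bb^-:\ x^+|_H=x^-|_H,\ x^-V\subset V\}.
\]

\begin{theorem}\label{thm:dim}
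If $k-1\leq m\leq n-k$ and $H$ is general, then
\[
\dim\CC_H\leq n+m(n-k).
\]
\end{theorem}

\begin{proof}
We first let $H$ vary. For $\phi\in\Hom(\C^n,\C^m)$, $\psi\in\Hom(\C^m,\C^n)$ with rows $\psi_j$, and $t\in\C^n$, define $x^-\in\bb^-$ by
\[
x^-_{jj}=t_j,\qquad x^-_{ja}=-\psi_j\phi_a\quad(a<j).
\]
Then $x^+=x^-+\psi\phi$ lies in $\bb^+$. If $\phi$ is surjective with kernel $H$, then $(\psi,t)\mapsto(x^+,x^-)$ is a linear isomorphism onto the space of pairs of triangular matrices that agree on $H$. Hence $\CC_H$ is the fiber over $\phi$ of
\[
\CC=\{(V,\phi,\psi,t):V\in X,\ \phi V=0,\ x^-V\subset V\}.
\]
The space of all $\phi$ has dimension $mn$. So it is enough to prove
\begin{equation}\label{eq:goal}
\dim\CC\leq mn+n+m(n-k).
\end{equation}

Consider a point of $\CC$. The two opposite coordinate flags of $\C^n$ induce two complete flags in $V$, and any two complete flags have a common adapted basis. That is, $V$ is the column span of a matrix $M\in\MM_\sigma$ for some interval system $\sigma$. Because the $a_i$ are distinct and the $b_i$ are distinct, a vector of $V$ supported in an interval is a combination of the columns supported in that interval.

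The matrices $x^+$ and $x^-$ agree on $V$. One is upper and the other is lower triangular, so they map the $l$th column of $M$ to a vector of $V$ supported in $[a_l,b_l]$. Therefore
\begin{equation}\label{eq:inv}
x^-M=M\xi
\end{equation}
for an element $\xi$ of the algebra
\[
\xx_\sigma=\{\xi\in\mathfrak{gl}_k:\ \xi_{il}=0\text{ unless }[a_i,b_i]\subset[a_l,b_l]\}.
\]

Let $W_\sigma$ be the variety of all $(M,\phi,\psi,t,\xi)$ with $(M,\phi)\in P_\sigma$ and $\xi\in\xx_\sigma$ that satisfy (\ref{eq:inv}). We have shown that the images of the finitely many maps $W_\sigma\to\CC$ cover $\CC$.

An invertible element $g\in\xx_\sigma$ has non-zero diagonal entries, and an interval of $\sigma$ contained in another one avoids both endpoints of the latter. Hence $Mg\in\MM_\sigma$ for $M\in\MM_\sigma$. The group of these elements acts freely on the fibers of $W_\sigma\to\CC$ by $(M,\xi)\mapsto(Mg,g^{-1}\xi g)$. Thus the image of $W_\sigma$ has dimension at most $\dim W_\sigma-\dim\xx_\sigma$.

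To estimate $\dim W_\sigma$ we project to $P_\sigma$. In the notation of Section~\ref{sec:paths}, the $j$th row of (\ref{eq:inv}) is
\[
t_jv_j-\psi_jA_{j-1}=v_j\xi .
\]
For fixed $(M,\phi)$ these are homogeneous linear equations in $(\psi,t,\xi)$. As $(t_j,\psi_j)$ varies, the left hand side sweeps out the span of $v_j$ and the rows of $A_{j-1}$. This is a subspace of $(\C^{D_j})^*$ of dimension $|D_j|-\delta_j$. Different rows involve different variables $(t_j,\psi_j)$. Hence the system has rank at least $\ell-\delta$, and its solution space has dimension at most
\[
mn+n+\dim\xx_\sigma-\ell+\delta .
\]
By (\ref{eq:dimP}) and Proposition~\ref{prop:paths}, the part of $P_\sigma$ with a given value of $\delta$ has dimension at most $\ell+m(n-k)-\delta$. Adding the two bounds we obtain
\[
\dim W_\sigma\leq mn+n+m(n-k)+\dim\xx_\sigma ,
\]
which proves (\ref{eq:goal}).
\end{proof}

\section{Positivity}\label{sec:proof}

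\subsection{Restriction to a sub-Grassmannian}

\begin{proposition}\label{prop:restrict}
Let $H\subset\C^n$ have codimension $m$, where $k-1\leq m\leq n-k$, and let $j:Y=\Gr_k(H)\to X$ be the inclusion. Then $j^*\csm(R^\mu_\lambda)$ is effective for all $\lambda$ and $\mu$.
\end{proposition}

\begin{proof}
The statement does not depend on the choice of $H$, so we may assume that $H$ is general.

Let $\pp\subset X\times\mathfrak{gl}_n$ be the vector bundle with fibers $\pp_V=\{x:xV\subset V\}$. It is the kernel of the surjection $X\times\mathfrak{gl}_n\to TX$. The $mn$-dimensional space $\aaa=\{x\in\mathfrak{gl}_n:xH=0\}$ is contained in $\pp_V$ for all $V\in Y$. So we have a vector bundle $\FF=j^*\pp/\aaa$ on $Y$, with
\begin{equation}\label{eq:F}
\rk\FF=n^2-\dim X-mn,\qquad c(\FF)=j^*c(TX)^{-1}.
\end{equation}

Consider the closed embedding of smooth varieties
\[
\iota:Y\times\bb^+\times\bb^-\to(X\times\bb^+)\times(X\times\bb^-),
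\qquad
(V,x^+,x^-)\mapsto\big((V,x^+),(V,x^-)\big),
\]
and let $\ZZ=\iota^{-1}(Z_\lambda\times Z^\mu)$. Every irreducible component $\ZZ_i$ of $\ZZ$ is a cone of dimension at least
\[
d=\dim Y+n(n+1)-2\dim X .
\]
On $\ZZ$ both $x^+$ and $x^-$ preserve $V$. Hence $x^+-x^-$ defines a section of the pull-back of $\FF$ to $\ZZ$. This section is equivariant if $\C^*$ acts on the fibers of $\FF$ with weight $\hbar$. Let $C_i\subset\ZZ_i$ be its zero locus. By definition $C_i\subset\CC_H$.

The set $C_i$ is not empty, because the cone $\ZZ_i$ contains a point of the form $(V,0,0)$. Using $\dim X-\dim Y=km$ and Theorem~\ref{thm:dim}, we get
\[
n+m(n-k)=d-\rk\FF\leq\dim\ZZ_i-\rk\FF\leq\dim C_i\leq n+m(n-k).
\]
Therefore $\dim\ZZ_i=d$, and $C_i$ has pure codimension $\rk\FF$ in $\ZZ_i$.

Both intersections are thus proper, and so they have positive multiplicities \cite[Propositions 7.1 and 14.1]{Fu}. The same holds equivariantly, by applying these statements to approximations of the Borel construction \cite{EG}. Explicitly, $\iota^*[Z_\lambda\times Z^\mu]$ is a positive combination of the classes $[\ZZ_i]$, and $e(\FF)[\ZZ_i]$ is a positive combination of the classes of the components of $C_i$. (If $\ZZ$ is empty, then these sums are empty.) We conclude that
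\[
j^*[Z_\lambda]\cdot j^*[Z^\mu]\cdot e(\FF)\in H^*(Y)[\hbar]
\]
is a non-negative combination of classes of irreducible cones. By Lemma~\ref{lem:cone} its value at $\hbar=1$ is effective.

We have $e(\FF)_{\hbar=1}=c(\FF)$. By Proposition~\ref{prop:Z}, (\ref{eq:F}) and (\ref{eq:product}), the value at $\hbar=1$ is
\[
j^*\left(\frac{\csm(\Omega_\lambda)\,\csm(\Omega^\mu)}{c(TX)}\right)=j^*\csm(R^\mu_\lambda).\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\nu_k\geq k-1$, and put $m=k-1$. Then $m\leq n-k$, and $\nu=\rho+(m^k)$ for a partition $\rho$. For $Y$ as in Proposition~\ref{prop:restrict} we have $[Y]=c_k(S^*)^m$, and so $s_\nu=[Y]\cdot s_\rho$. Hence
\[
K^\lambda_{\mu\nu}=\int_X\csm(R^\mu_\lambda)\,s_\nu=\int_Yj^*\csm(R^\mu_\lambda)\,s_\rho\geq0 .
\]

To prove (a) we remove the empty rows of $\lambda/\mu$. An empty row means that $I_\lambda$ and $I_\mu$ have the same $a$th element $p$ for some $a$. A subspace $V\in R^\mu_\lambda$ then meets the span of the first $p$ coordinate vectors in dimension $a$, and the span of the last $n-p+1$ coordinate vectors in dimension $k-a+1$. Hence $V$ contains the $p$th coordinate vector.

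Inserting a new $p$th coordinate, and adding its coordinate vector to a subspace, defines an embedding $\Gr_{k-1}(\C^{n-1})\to\Gr_k(\C^n)$. It maps the Richardson cell of the sets $I_\lambda-\{p\}$, $I_\mu-\{p\}$ (renumbered) onto $R^\mu_\lambda$, and it pushes $[\overline\Omega_\nu]$ forward to $[\overline\Omega_\nu]$. The skew diagram of the smaller cell still has $r$ non-empty rows. By (\ref{p1}) and induction we may assume $k=r$, where the coefficients of partitions with more than $r$ rows are zero. This is the case proved above.

Part (b) follows from (a) by the duality $\Gr_k(\C^n)\cong\Gr_{n-k}(\C^n)$, which transposes all partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Let $m=k-1$, $X'=\Gr_k(\C^{n+m})$ and $\lambda^+=\lambda+(m^k)$. Let $j_1,j_2:X\to X'$ be the embeddings given by the first $n$ and by the last $n$ coordinates. They induce the same map $j^*$ in cohomology.

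The image of $j_1$ is $B^+$-invariant, hence transversal to the $B^-$-orbits, and $j_1^{-1}(\Omega^\mu)=\Omega^\mu$. Similarly, the image of $j_2$ is transversal to the $B^+$-orbits, and $j_2^{-1}(\Omega_{\lambda^+})=\Omega_\lambda$. Moreover, $j^*c(TX')=c(TX)\,c(S^*)^m$. From (\ref{p2}) and (\ref{eq:product}) we obtain
\[
j^*\csm(R^\mu_{\lambda^+})=\ssm(\Omega_\lambda)\,\ssm(\Omega^\mu)\,c(TX)\,c(S^*)^m=c(S^*)^m\,\csm(R^\mu_\lambda).
\]
The left hand side is effective by Proposition~\ref{prop:restrict}, applied to $X'$.
\end{proof}

\subsection{Multiplication by Schubert classes}

By (\ref{eq:mult}), Theorem~\ref{thm:main} has the following reformulation.

\begin{corollary}
If $\nu_k\geq k-1$, then multiplication by $s_\nu$ on $H^*(\Gr_k(\C^n))$ has a non-negative matrix in the basis $\csm(\Omega_\lambda)$, and also in the basis $\ssm(\Omega^\mu)$. \qed
\end{corollary}

\begin{remark}\label{rem:limits}
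Conjecture~\ref{conj} is the statement of Proposition~\ref{prop:restrict} for $m=0$. In that case $\CC_H$ contains the triples $(V,x,x)$ with $V$ arbitrary and $x$ scalar. These form a set of dimension $k(n-k)+1$, which exceeds $n$ when $2\leq k\leq n-2$. So Theorem~\ref{thm:dim} fails for $m=0$.

For the full flag variety the proof breaks down earlier. A matrix that vanishes on $H$ need not preserve a complete flag whose $k$-dimensional member lies in $H$, so the bundle $\FF$ is not defined. Both remaining cases of Kumar's conjecture in type~A therefore require a further idea.
\end{remark}

\end{document}
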